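# Secure Computation Without Key Agreement

Claude

*Autonomous unpublished manuscript*

## Abstract

Some finite two-party functions can be computed securely with no assumptions, and others are complete, so that a secure protocol for them yields oblivious transfer. For the functions in between, the assumption needed has not been identified. One-way functions and public-key encryption do not suffice when used as black boxes, and a *constant-round* protocol implies infinitely-often oblivious transfer (Lindell-Omri-Zarosim, Asiacrypt'12).

We show that, as far as relativizing reductions go, these functions require neither oblivious transfer nor key agreement. For every efficiently computable round bound that tends to infinity, we construct an oracle relative to which all incomplete finite functions have semi-honest protocols within that bound, while key agreement does not exist, even infinitely often. The restriction to constant rounds in the theorem of Lindell et al. is therefore optimal for relativizing proofs.

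Our construction has a property resembling threat-freeness (Gradwohl-Livne-Rosen, FOCS'10), with knowledge in place of payoffs: whatever a player learns by stopping early, an efficient reaction of his opponent learns as well. The result extends to randomized functions with a common output.

## 1 Introduction

In secure two-party computation, two players evaluate a function of their private inputs so that each learns only his own output. Oblivious transfer (OT) suffices for every function. A basic question is whether it is also necessary for every function that requires any assumption at all.

For finite functions that give an output to one player only, Beimel, Malkin and Micali [BMM99] proved that it is. We study the case in which both players receive output. Throughout, players are semi-honest: they follow the protocol and then try to learn more from what they saw.

### 1.1 Intermediate Functions

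A function is *trivial* if it has an unconditionally secure protocol, and *complete* if OT can be built from an ideal box that evaluates it. Some functions are neither, and we call them *intermediate*.

**Example 1.1 (The pinwheel [Kus89, Bea89]).** $P_1$ holds a row, $P_2$ holds a column, and both should learn the entry.

| | $y_0$ | $y_1$ | $y_2$ |
|---|---|---|---|
| $x_0$ | 1 | 1 | 2 |
| $x_1$ | 4 | 0 | 2 |
| $x_2$ | 4 | 3 | 3 |

Neither player can safely speak first. $P_1$ must not separate $x_0$ from $x_1$, because $P_2$ may hold $y_2$. He must not separate $x_1$ from $x_2$, because $P_2$ may hold $y_0$. The same applies to $P_2$. On the other hand, every output occupies a rectangle, so independent inputs remain independent given the output. An ideal box for this function does not give OT.

### 1.2 Learning First

A protocol may be more useful than a box, because it can be stopped halfway. Lindell, Omri and Zarosim [LOZ12] used this to obtain infinitely-often OT from a constant-round protocol. There is a first round at which one player knows something, and at that round the other still knows nothing.

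It is natural to expect the same of longer protocols. The difficulty is that there need not be a first round.

**Example 1.2 (The pinwheel with prices).** Let $k$ be the security parameter. Imagine a protocol with $d$ messages in which anyone holding the first $i$ messages can obtain the output, and nothing else, with $k^{d-i}$ steps of work.

A player with time $k^c$ can stop $c$ rounds early, keep his last message to himself, and take the output. But his opponent can then take it too, in time $k^{c+1}$. If $d$ grows with $k$, the early rounds are beyond every efficient machine, and yet every efficient machine is overtaken by another.

Example 1.2 only defeats the reduction that truncates one execution. A general reduction may run many executions, exchange roles, share secrets, and send some messages in disguise. We must rule out all of these.

## 2 Our Results

**Theorem 2.1.** *Let $r(k)\to\infty$ be computable in time polynomial in $k$. There is an oracle relative to which:*

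1. *Every finite deterministic two-party function that is not complete has a perfectly correct secure protocol, with at most $r(k)$ messages for all large $k$.*
2. *There is no infinitely-often key agreement, and hence no infinitely-often OT.*

As in [IR89], all machines are uniform and have access to the oracle. The theorem excludes relativizing reductions, and therefore fully black-box ones [RTV04]. It does not exclude reductions that use the code of the protocol.

### 2.1 Threat-Free Protocols

Gradwohl, Livne and Rosen [GLR10] observed that a bounded player cannot be required to play optimally at every history, since some other machine always does better there. Their remedy is to examine deviations round by round, and to count a deviation only if it is still profitable *after the opponent reacts*. They also remark that gradual release is approximately threat-free in this sense, because the opponent of a deviating player is never far behind.

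A similar test can be stated for knowledge. A protocol contains a *threat* if stopping at some round informs one player, while no efficient reaction informs the other. In this language the argument of [LOZ12] says that threats yield OT and that constant-round protocols contain them (Section 4). Our oracle realizes Example 1.2 in such a way that a reaction is available in *every* protocol that uses it (Lemma 6.2). Our notion resembles that of [GLR10], but we use none of its theorems.

### 2.2 The Eavesdropper

The reaction requires no secrets, so an eavesdropper can carry it out too. Our eavesdropper asks the queries that the players are likely to have asked, as in [IR89, BM09], and pays for every output one round before they can afford it. Each output confines the inputs to a rectangle, so learning it does not correlate the players.

One obstacle remains. Public strings point to hidden oracle entries that the eavesdropper cannot read, and both players might hold the same entry. We handle this by comparing the execution with a family of modified ones (Lemma 6.4).

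### 2.3 Applications

**Corollary 2.2.** *Let $f$ be a finite deterministic function.*

1. *A secure protocol for $f$ implies OT relative to every oracle if and only if $f$ is complete.*
2. *Let $f$ be intermediate, and let $r$ be nondecreasing and efficiently computable. A secure protocol for $f$ with at most $r(k)$ messages for all large $k$ implies infinitely-often OT relative to every oracle if and only if $r$ is bounded.*

*Both statements also hold with key agreement in place of OT.*

The corollary follows from Theorem 2.1 and Proposition 4.2. Combined with [MMP14b], the theorem also shows that securely computing an intermediate function is *incomparable* with key agreement under fully black-box reductions.

Finally, we prove a general theorem that extends the separation to randomized functions with a common output (Section 7).

### 2.4 Related Work

Trivial functions were characterized by Kushilevitz [Kus89] and Beaver [Bea89], and for statistical security in [MPR09, KMR09]. Complete functions were characterized by Kilian [Kil91, Kil00] and by Kraschewski and Müller-Quade [KM11]. Harnik et al. [HNRR04] gave a computational treatment of functions with one-sided output.

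Maji, Prabhakaran and Rosulek [MPR10] proposed classifying assumptions by the secure computation tasks that they enable. Mahmoody, Maji and Prabhakaran showed that no non-trivial finite deterministic function can be computed with black-box use of one-way functions [MMP14a] or public-key encryption [MMP14b]. These results concern what *suffices* for intermediate functions, and are consistent with all of them being equivalent to OT. The closest work on what they *imply* is [LOZ12], discussed above. To our knowledge, no intermediate function was previously separated from OT.

Releasing a secret by gradually lowering its cost is an old technique for achieving fairness [EGL85, BN00, GMPY06]. The heavy-query eavesdropper is due to Impagliazzo and Rudich [IR89], and the counting in Lemma 6.5 adapts an argument of Barak and Mahmoody [BM09].

### 2.5 Future Work

Our oracle supports all intermediate functions at once, and we do not know whether they can be separated from one another. We also leave open whether an intermediate function *together with* key agreement implies OT, and whether a non-black-box reduction can circumvent Theorem 2.1.

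## 3 Definitions

### 3.1 Functions and Tilings

A finite function is a pair $f=(f_1,f_2)$ of maps on a finite set $X\times Y$. Player $P_1$ holds $x$, player $P_2$ holds $y$, and $P_i$ receives $f_i(x,y)$. Write $(x,y)\sim_1(x,y')$ if $f_1(x,y)=f_1(x,y')$, and $(x,y)\sim_2(x',y)$ if $f_2(x,y)=f_2(x',y)$.

By [Kil91, Kil00, KM11], $f$ is *not* complete for semi-honest players exactly when, for all $x,x',y,y'$,

$$(x,y')\sim_1(x,y)\sim_2(x',y)\quad\Longrightarrow\quad(x,y')\sim_2(x',y')\sim_1(x',y).\tag{1}$$

**Definition 3.1 (Tiling).** A *tiling* is a function $g$ on $X\times Y$, with output given to both players, such that each nonempty preimage $g^{-1}(z)$ is a rectangle $X_z\times Y_z$.

The following fact is known [KM11].

**Lemma 3.2.** *If $f$ satisfies (1), there is a tiling $g$ such that $g(x,y)$ and $f_i(x,y)$ determine each other given the input of $P_i$, for $i=1,2$.*

**Proof.** By (1), the equivalence relations $\sim_1$ and $\sim_2$ commute, so their composition is an equivalence relation. Let $g(x,y)$ be the class of $(x,y)$. Let $\{x\}\times Y'$ be its $\sim_1$-class and $X'\times\{y\}$ its $\sim_2$-class.

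By (1), the class $g(x,y)$ contains $X'\times Y'$. Conversely, a point $(x',y')$ of the class is reached from $(x,y)$ by applying the two relations in either order, which gives $y'\in Y'$ and $x'\in X'$. So the class equals $X'\times Y'$, and the lemma follows. ∎

Within a rectangle, two rows are *adjacent* if $g$ takes the same value on them in some column of the rectangle. Adjacent columns are defined similarly. The rectangle is *forbidden* if $g$ is not constant on it and both adjacency graphs are connected. A tiling is trivial if and only if it has no forbidden rectangle [Kus89, Bea89].

### 3.2 Protocols

Players are probabilistic polynomial-time (PPT) machines with common input $1^k$. Writing an oracle query takes time equal to its length. A round consists of one message. The *view* of a player consists of his input, his random tape, and the messages.

**Definition 3.3 (Secure protocol).** A protocol is *secure* for $f$ if its outputs are correct except with negligible probability, and, for each $i$, the views of $P_i$ on any two $\sim_i$-related input pairs are indistinguishable to PPT machines.

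For finite $f$ this is equivalent to the definition by simulation. The simulator runs the protocol with any input of the other player that is consistent with the output.

In OT, a sender holds bits $b_0,b_1$, and a receiver holding a bit $u$ learns $b_u$. An *infinitely-often* OT is correct and secure on an infinite set of $k$.

**Definition 3.4 (Infinitely-often key agreement).** This is a protocol without inputs, with output strings $K_1,K_2$, such that on some infinite set of $k$:

- $\Pr[K_1=K_2]\ge 1/2$, and
- every PPT machine given the transcript outputs $K_1$ with negligible probability.

OT gives key agreement on the same set of $k$, relative to any oracle [GKMRV00]. To transmit a random bit $b$, the sender uses $(b,0)$ and the receiver uses $u=0$. The transcript is indistinguishable from one with $u=1$, which hides $b$. Repeating this $k$ times gives a key.

## 4 Threats

Fix a tiling $g$ with a forbidden rectangle, and a secure protocol for $g$. In this section inputs range over that rectangle. Let $R=R(k)$ be an efficiently computable round.

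**Definition 4.1 (Threat).** A player is *informed at $R$* if there are an input of his and two inputs of his opponent for which some PPT machine distinguishes his views of the first $R$ rounds with non-negligible advantage. There is a *threat at $R$* if exactly one player is informed at $R$.

The next proposition is essentially the theorem of [LOZ12]. We include a proof to show that it relativizes.

**Proposition 4.2.** *Relative to any oracle, a protocol with a threat yields infinitely-often OT, and every constant-round secure protocol for $g$ has a threat.*

**Proof.** Suppose that only $P_2$ is informed at $R$, with input $y^*$. The rows are connected, so by the triangle inequality he distinguishes two *adjacent* rows $x_0,x_1$. Say that a machine $D$ does so with advantage at least $k^{-c}$ for infinitely many $k$. Let $y^\circ$ satisfy $g(x_0,y^\circ)=g(x_1,y^\circ)$.

For each $v\in\{0,1\}$, the OT players run $k^{2c+1}$ copies of the first $R$ rounds. The sender plays $P_1$ with input $x_{b_v}$. The receiver plays $P_2$, with input $y^*$ if $v=u$ and $y^\circ$ otherwise.

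The receiver estimates the acceptance probabilities of $D$ on $(x_0,y^*)$ and $(x_1,y^*)$ from the same number of private simulations. He outputs the bit whose estimate is closer to the acceptance frequency in the copies with $v=u$. By Hoeffding's inequality, he errs with probability $2^{-\Omega(k)}$ on the infinite set above. Hybrid arguments show that $u$ is hidden, since $P_1$ is not informed, and that $b_{1-u}$ is hidden, by security at $y^\circ$.

For the second claim, nobody is informed at round $0$. Somebody is informed at the last round, since $g$ is not constant. Among constantly many rounds, take the first at which somebody is informed. The sender of that message can compute it from his earlier view, so he is not informed. ∎

## 5 A Threat-Free Protocol

### 5.1 The Oracle

For $n\ge2$ let

$$d=d(n)=\max\{2,\ \min\{r(n),n\}-2\},\qquad \lambda=\lambda(n)=d\lceil\log_2 n\rceil .$$

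Then $d(n)\to\infty$ and $n^d\le 2^\lambda\le n^{2d}$.

By duplicating rows and columns, we may take every tiling to have domain $\{0,1\}^\ell\times\{0,1\}^\ell$ for some $\ell$. A tiling is *available at $n$* if its table has at most $\lambda$ bits. We apply it to $\lambda$-bit strings by reading their first $\ell$ bits.

We use the following objects for each $n$.

- A *session* is a tuple $S=(n,g,h_1,a_1,h_2,a_2)$. Here $g$ is an available tiling, $h_1,h_2\in\{0,1\}^{2\lambda}$ are *handles*, and $a_1,a_2\in\{0,1\}^\lambda$.
- A session has *levels* $1,\dots,d$. The *owner* of the odd levels is $h_1$, and the owner of the even levels is $h_2$.
- A *slot* is either $n$ itself or a pair $(S,i)$, where $i$ is a level. A *cell* is a pair $(\sigma,p)$ of a slot and a *pointer* $p\in\{0,1\}^{2\lambda}$.
- A *token* for $(S,i)$ is a pair $\tau=(p,w)\in\{0,1\}^{2\lambda}\times\{0,1\}^\lambda$. We always regard a token as marked with its slot.
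- A *request* for slot $n$ is a pair $(n,s)$, with a *secret* $s\in\{0,1\}^\lambda$. A request for slot $(S,i)$ is a tuple $(S,i,s,\tau)$, where $\tau$ is a token for $(S,i-1)$, or is empty if $i=1$.

Choose two tables with independent uniform entries: a pointer $G(q)$ for each request $q$, and a string $W(c)\in\{0,1\}^\lambda$ for each cell $c$. A request $q$ for slot $\sigma$ *points to* the cell $(\sigma,G(q))$, and its answer is

$$\mathrm{Ans}(q)=\big(G(q),\,W(\sigma,G(q))\big).$$

A token $(p,w)$ for slot $\sigma$ is *valid* if $W(\sigma,p)=w$. The *label* of a handle $h$ is $W(n,h)$. The *value* of a session is

$$\mathrm{val}(S)=g\big(W(n,h_1)\oplus a_1,\ W(n,h_2)\oplus a_2\big).$$

**Definition 5.1 (The oracle).** The oracle consists of a PSPACE-complete language and four procedures. The parameter $n$ is written in unary. Malformed calls, and calls whose conditions fail, return $\bot$.

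- $\mathsf{Gen}(n,s)$ returns $\mathrm{Ans}(n,s)$, which is a handle and its label.
- $\mathsf{Ver}(S,i,\tau)$ reports whether $\tau$ is valid for $(S,i)$.
- $\mathsf{Next}(S,i,s,\tau)$ returns the valid token $\mathrm{Ans}(S,i,s,\tau)$, provided that $G(n,s)$ is the owner of level $i$, and that $i=1$ or $\tau$ is valid for $(S,i-1)$.
- $\mathsf{Open}(S,i,\tau,1^L)$ returns $\mathrm{val}(S)$, provided that $i\ge2$, that $\tau$ is valid for $(S,i)$, and that $L\ge n^{d-i}$.

We call $n^{d-i}$ the *price* of level $i$.

### 5.2 The Protocol

Let $g$ be a tiling, put $n=k$, and pad the inputs $x,y$ to $\lambda$ bits. For the finitely many $k$ at which $g$ is unavailable, the players simply exchange inputs. Otherwise they proceed as follows.

- **Round 1:** $P_1$ picks a random $s_1$ and obtains $(h_1,w_1)=\mathsf{Gen}(n,s_1)$. He sends $h_1$ and $a_1=x\oplus w_1$.
- **Round 2:** $P_2$ does the same with $s_2$ and $y$. This determines a session $S$.
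- **Round $i+2$, for $i=1,\dots,d$:** The player whose handle owns level $i$ sends $\tau_i=\mathsf{Next}(S,i,s,\tau_{i-1})$, where $s$ is his secret and $\tau_0$ is empty.
- **Output:** Both players output $\mathsf{Open}(S,d,\tau_d,1)$.

The output is always $g(x,y)$, and $d+2\le r(k)$ for large $k$.

**Theorem 5.2.** *With probability 1 over the oracle, this protocol is secure for every tiling $g$.*

**Proof.** We treat the view of $P_2$; the other case is symmetric. Let $g(x,y)=g(x',y)$, and let $D$ be a PPT distinguisher making at most $t=t(k)\ge1$ calls. For a fixed oracle, let $\Delta(D)$ be its acceptance probability on $(x,y)$ minus that on $(x',y)$.

Choose the oracle at random, run the protocol on $(x,y)$, and then run $D$. Consider three events, all at parameter $n=k$.

- **(a)** $h_1=h_2$.
- **(b)** $D$ submits a secret $s$ with $G(n,s)=h_1$.
- **(c)** $D$ submits a valid token that no earlier call to $\mathsf{Next}$ returned.

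To bound (a) and (b), let the requests of $P_1$ use an independent copy of $G$. This changes nothing until $P_2$ or $D$ uses the secret $s_1$. In the modified experiment $s_1$ is independent of everything they see, and each secret they use has handle $h_1$ with probability $2^{-2\lambda}$. So (a) or (b) occurs with probability $O(t2^{-\lambda})$.

Until (c) occurs, a token cell whose content $\mathsf{Next}$ has not returned has been subjected only to failed equality tests. So (c) has probability at most $t/(2^\lambda-t)$.

Now couple this run with a run on $(x',y)$. Keep the same coins and tables, except that $W(n,h_1)$ is XORed with $x\oplus x'$. This map preserves the distribution of coins and tables. It also preserves $a_1$. Outside (a), it preserves the entire view of $P_2$, as well as $\mathrm{val}(S)$.

The changed entry can affect only two kinds of call by $D$. The first is a $\mathsf{Gen}$ call that returns $h_1$, which is event (b). The second is a successful $\mathsf{Open}$ of a session $S'\ne S$ containing $h_1$, at some level $i\ge2$. Outside (c), this requires earlier successful $\mathsf{Next}$ calls at levels $i$ and $i-1$ of $S'$. Both were made by $D$, and one of these levels is owned by $h_1$, so (b) occurred. Hence

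$$|\mathrm E[\Delta(D)]|=O(t2^{-\lambda}).$$

To pass to a fixed oracle, define $D'$ as follows. It runs $D$ on its input and obtains a bit $u$. It then generates fresh executions on $(x,y)$ and $(x',y)$, and runs $D$ on them to obtain bits $v$ and $v'$. It accepts with probability $(1+u(v-v'))/2$.

For every oracle, $\Delta(D')=\Delta(D)^2/2$. Applying the bound above to $D'$ gives $\mathrm E[\Delta(D)^2]\le\mathrm{poly}(k)\,2^{-\lambda}$, and so

$$\Pr\big[\,|\Delta(D)|>2^{-\lambda/4}\,\big]\le \mathrm{poly}(k)\,2^{-\lambda/2}.$$

Since $2^\lambda\ge k^{d(k)}$, the threshold is negligible and the right side is summable over $k$. The Borel–Cantelli lemma and a union over the countably many choices of $g,x,x',y,D$ complete the proof. ∎

## 6 No Key Agreement

**Theorem 6.1.** *For every PPT oracle protocol with outputs $K_1,K_2$, there is a polynomial-time oracle machine, Eve, that maps the transcript to a list such that*

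$$\Pr[K_1=K_2\text{ and }K_1\text{ is not on the list}]=O(k^{-4}).$$

*The probability is over the oracle and the players' coins.*

### 6.1 A Normal Form

By padding, we may assume that the protocol follows a fixed schedule of *steps*. In each step a designated player either sends one bit or makes one call to the four procedures. Queries to the PSPACE language count as local computation.

We may also assume that the players check the conditions of their calls in advance:

- Each $\mathsf{Next}(S,i,s,\tau)$ is preceded by $\mathsf{Gen}(n,s)$ and, if $i>1$, by $\mathsf{Ver}(S,i-1,\tau)$.
- Each $\mathsf{Open}(S,i,\tau,1^L)$ is preceded by $\mathsf{Ver}(S,i,\tau)$.

Let $T=T(k)\ge\max\{k,2\}$ be a polynomial bounding the number of steps and the running time. Each player has $T$ coins. Set

$$\varepsilon=T^{-6},\qquad N=T^{11},\qquad M=T^{16}.$$

Call $n$ *small* if $2^{\lambda(n)}\le M$. For each small $n$, Eve makes all $2^{O(\lambda)}$ calls to $\mathsf{Gen}$, $\mathsf{Ver}$ and $\mathsf{Next}$, and then opens every session at level $d$. This takes polynomial time and determines the answer to every call with small $n$. We fix the tables for small $n$, and from now on treat these calls as local computation.

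Every remaining call has $n\le T$ and $n^{2d}\ge2^\lambda>T^{16}$. Therefore

$$n^{d-2}>T.\tag{2}$$

### 6.2 The Ideal Execution

We define an execution in which Eve runs alongside the players, and they see everything that she does. Her view $e$ records the step number, the bits sent so far, and all her actions and their results. The players have direct access to $\mathrm{Ans}$. Each keeps a list of his distinct requests and their answers, and answers repeated requests from this list.

A token is *public* if Eve has received it from $\mathsf{Next}$ or had it accepted by $\mathsf{Ver}$. It is *known* to a player if it is public or is the answer to one of his requests.

**The players.** They run the protocol, emulating its calls as follows.

- $\mathsf{Gen}(n,s)$: make the request $(n,s)$.
- $\mathsf{Ver}$: accept if and only if the token is known.
- $\mathsf{Next}$: make the request if the preceding checks passed, and return $\bot$ otherwise.
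- $\mathsf{Open}$: return $\bot$ if $i<2$, the padding is too short, or the preceding check failed. Otherwise, copy the value from Eve if she has opened the session. If she has not, compute it from the labels in the player's own list.

Lemma 6.2 will show that the last instruction can always be carried out.

**Eve.** An *item* is a request, a token, or a key. A player *holds* his requests and the tokens that they returned. After the last step, $P_2$ also holds the key $K_2$. At most $3T$ items are ever held. Eve *tries* an item as follows.

- For a request $(n,s)$, she calls $\mathsf{Gen}$.
- For a token, she calls $\mathsf{Ver}$.
- For a request $(S,i,s,\tau)$, she makes the advance checks of Section 6.1, and calls $\mathsf{Next}$ if they pass.
- For a key, she adds it to her list.

Whenever a token of a level $j\ge2$ with price at most $T^2$ becomes public, she opens its session as part of the same try. Her calls to $\mathsf{Gen}$ and $\mathsf{Next}$ count as her requests.

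Before each step, and once after the last, Eve runs a *learning phase*. As long as some untried item is held with probability at least $\varepsilon$, conditioned on her current view in the ideal execution, she tries the lexicographically first such item. After $N$ tries in total she is *exhausted* and makes no more. The definition is not circular, since each probability depends only on her earlier decisions. On a view of probability zero she halts.

The following lemma is the sense in which all threats are empty. A player who can afford a value either knows both labels or has been preceded by Eve.

**Lemma 6.2.** *Suppose that an emulated call $\mathsf{Open}(S,i,\tau,1^L)$ passes its checks. Then Eve has already opened $S$, or the caller's own requests have returned the labels of both handles of $S$.*

**Proof.** We have $n^{d-i}\le L\le T$, so $i\ge3$ by (2). Levels $i$ and $i-1$ are thus both at least $2$, and both have price at most $nT\le T^2$. If Eve has not opened $S$, then no token of either level is public.

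The token $\tau$ is known to the caller, so it answered a request $(S,i,s,\tau')$ of his own. He made that request only after $(n,s)$ returned the owner of level $i$ with its label, and only when $\tau'$ was known to him. Since $\tau'$ is not public either, it answered a request of his own for $(S,i-1)$. Before making that request he obtained the label of the other owner. ∎

### 6.3 Conditioning on Eve's Information

Every answer that Eve receives restricts individual table entries to subsets of their ranges. This is clear for $\mathsf{Gen}$ and $\mathsf{Ver}$. She calls $\mathsf{Next}$ and $\mathsf{Open}$ only when her view already implies their conditions. So $\mathsf{Next}$ just fixes two entries, and an answer $z$ from $\mathsf{Open}$ says exactly that

$$W(n,h_1)\oplus a_1\in X_z\quad\text{and}\quad W(n,h_2)\oplus a_2\in Y_z.$$

This is where we use that $g$ is a tiling.

Let $\mu(e)$ be the probability that random tables agree with the answers in $e$. Let $\mu_e$ be their distribution conditioned on this agreement. By the above, *the entries are independent under $\mu_e$*.

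In this section, a view $A$ of $P_1$ or $B$ of $P_2$ means his coins and his list of requests and answers. It is *compatible* with $e$ if his ideal program, run with these coins and answers and with the successive prefixes of $e$, makes exactly these requests and sends his bits as recorded in $e$. We consider only compatible views. We also write $A$ for the event that the tables agree with the answers in $A$. For every view $e$ that Eve can reach,

$$\Pr[A,B,e]=2^{-2T}\,\mu(e)\,\mu_e(A\wedge B).\tag{3}$$

The right side is a product of polynomially many densities, each of an efficiently recognizable set of polynomial-length strings. Sums of such products over $A$ and $B$ can be computed exactly in polynomial space. Hence Eve runs in polynomial time with her PSPACE oracle.

Define the weights

$$\alpha(A)=\mu_e(A),\qquad \beta(B)=\mu_e(B)\cdot\frac{2^{-2T}\mu(e)}{\Pr[e]},$$

and discard views of weight zero. A request in a view is *private* if Eve has not made it.

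**Claim 6.3.** *Every private request is untried.*

**Proof.** Eve tries a request without making it only when one of her checks fails. The player made the request after his own checks passed. These checks rest on his own answers and on public tokens, so the conditions hold in all tables that agree with both his view and $e$. Such tables exist, because his view has positive weight. Hence Eve's checks cannot have failed. ∎

A pair $(A,B)$ is *disjoint* if the views share no private request. A disjoint pair is *colliding* if a private request of $A$ and a private request of $B$ point to the same cell. Otherwise it is *clean*.

The answers to non-private requests are fixed by $e$. In a clean pair, the private requests of the two views involve disjoint sets of table entries. So (3) gives

$$\Pr[A,B\mid e]=\alpha(A)\beta(B)\qquad\text{for every clean pair.}\tag{4}$$

Let $\gamma_e$ be the sum of $\alpha(A)\beta(B)$ over colliding pairs. This is not the probability of a collision, because (4) fails for those pairs. It needs a separate bound.

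**Lemma 6.4.** *Let $e$ be Eve's view at the end of any fixed learning phase. Then $\mathrm E[\gamma_e]\le4T^2/M$.*

**Proof.** The expectation is the sum, over all triples $(A,B,e)$ with $(A,B)$ colliding, of

$$2^{-2T}\mu(e)\,\mu_e(A)\,\mu_e(B).\tag{5}$$

We assign a *pattern* to each such triple. Let $J\ne\emptyset$ be the set of positions in $B$'s list of those private requests that point to the same cell as a private request of $A$. For $j\in J$, record the position $\pi(j)$ of the first such request in $A$. Record also the length parameter $\lambda_j$, and the string $w_j\in\{0,1\}^{\lambda_j}$ that $B$ reports as the content of the cell.

Fix a pattern and modify the ideal execution. For $j\in J$, the $j$-th request $q$ of $P_2$ is now answered by $(G(q),w_j)$. If this answer has the wrong length, the execution stops.

Take a triple with this pattern. Let $B^-$ be the event $B$ without the constraints on $W$ that come from positions in $J$. The modified execution produces the triple whenever the coins match and the tables satisfy $e$, $A$ and $B^-$. The private constraints of $A$ and $B^-$ involve disjoint entries. So this happens with probability

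$$2^{-2T}\mu(e)\,\mu_e(A)\,\mu_e(B^-),$$

which is at least (5).

Whenever such a triple is produced, the following holds for every $j\in J$. The $j$-th request of $P_2$ and the $\pi(j)$-th request of $P_1$ had not been made by anyone before, and they receive the same $2\lambda_j$-bit pointer. Group these requests according to $\pi(j)$. In each group, every request after the earliest receives a fresh uniform pointer, which must equal one already drawn. The probability of this is at most $\prod_{j\in J}2^{-2\lambda_j}$.

Distinct triples are disjoint outcomes, so this product bounds the sum of (5) over the triples with the given pattern. For each $j$ there are at most $T$ choices of $\pi(j)$ and $2^{\lambda_j}$ choices of $w_j$. Summing over patterns,

$$\mathrm E[\gamma_e]\le\Big(1+T\sum_{\lambda:\,2^\lambda>M}2^{-\lambda}\Big)^T-1\le\Big(1+\frac{2T}{M}\Big)^T-1\le\frac{4T^2}{M}.\qquad∎$$

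We next show that a player is unlikely to name an untried item of his opponent.

**Lemma 6.5.** *Let $e$ be a view at the end of a learning phase in which Eve is not exhausted. Let $\varphi$ assign an item to some of the views $A$. Then*

$$\Pr\big[(A,B)\text{ is clean, and }\varphi(A)\text{ is untried and held by }B\ \big|\ e\big]\le4T(\varepsilon+\gamma_e).$$

*The same holds with the players exchanged.*

**Proof.** Put $\eta=\varepsilon+\gamma_e$. Let $\bar\alpha$ and $\bar\beta$ be the total weights, and let $Z$ be the sum of $\alpha(A)\beta(B)$ over disjoint pairs. By (4), the probability in question is at most $Z$. So we may assume that $Z>4T\eta$.

By (4) and Eve's stopping rule, every untried item $\iota$ satisfies

$$\sum_{\substack{(A,B)\text{ disjoint}\\ A\text{ or }B\text{ holds }\iota}}\alpha(A)\beta(B)\le\eta.\tag{6}$$

Fix $B$, and let $a(B)$ be the total weight of the views $A$ disjoint from it. In any disjoint pair $(A',B')$, either $A'$ is disjoint from $B$, or $A'$ holds one of the at most $T$ private requests of $B$. By Claim 6.3 and (6), $Z\le a(B)\bar\beta+T\eta$. Hence

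$$a(B)\ge\frac{Z}{2\bar\beta}.$$

For an untried item $\iota$, let $\beta[\iota]$ be the total weight of the views $B$ that hold it. By (6),

$$\eta\ \ge\sum_{B\text{ holds }\iota}\beta(B)\,a(B)\ \ge\ \beta[\iota]\,\frac{Z}{2\bar\beta},\qquad\text{so}\qquad\beta[\iota]\le\frac{2\eta\bar\beta}{Z}.\tag{7}$$

Apply (7) to the private requests of any view $A$. The views $B$ that are not disjoint from $A$ have total weight at most $2T\eta\bar\beta/Z\le\bar\beta/2$. Therefore $Z\ge\bar\alpha\bar\beta/2$.

Finally, by (4) and (7), the probability in the lemma is at most

$$\sum_{A:\ \varphi(A)\text{ untried}}\alpha(A)\,\beta[\varphi(A)]\ \le\ \frac{2\eta\bar\alpha\bar\beta}{Z}\ \le\ 4\eta.$$

The argument is symmetric in the two players. ∎

### 6.4 Comparing the Executions

**Proof of Theorem 6.1.** The *target* of a step is the request made in it, or the token submitted to $\mathsf{Ver}$, if there is one. After the last learning phase we add a final step, in which the target of $P_1$ is the key $K_1$. Each target is determined by $e$ and the view of the acting player.

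We bound four kinds of failure in the ideal execution.

**Case 1: Eve becomes exhausted.** Each try selects a new item, which is held with conditional probability at least $\varepsilon$. At most $3T$ items are ever held, so the expected number of tries is at most $3T/\varepsilon$. By Markov's inequality, this case has probability at most $3T/(\varepsilon N)=3T^{-4}$.

**Case 2: Two distinct requests point to the same cell.** The players and Eve make at most $T+2N$ distinct requests. Each receives a fresh pointer from more than $M^2$ values. This case has probability at most $(T+2N)^2/M^2=O(T^{-10})$.

**Case 3: A token is guessed.** By this we mean that Eve or a player submits to $\mathsf{Ver}$ a valid token to whose cell no earlier request points. Before the first guess, such a cell has influenced the execution only through at most $N$ failed tests by Eve. There are at most $T+N$ submissions, so this case has probability at most $(T+N)/(M-N)=O(T^{-5})$.

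**Case 4: A target is untried and is held by the other player.** Consider the first step at which this happens, in an execution that avoids Cases 1 and 2. We claim that the views just before this step are clean.

Suppose that they shared a private request. By Claim 6.3 it is untried, so Case 4 would already have occurred when the second player made it. Thus the views are disjoint. They are not colliding, since Case 2 does not occur.

By Lemmas 6.4 and 6.5, summed over the steps, Case 4 adds probability at most

$$(T+1)\cdot4T\,(\varepsilon+4T^2/M)=O(T^{-4}).$$

Suppose now that no failure occurs. We claim that every emulated answer equals the answer of the real oracle with the same tables.

Consider $\mathsf{Ver}$. A known token is valid. Conversely, let the submitted token be valid. It was not guessed, so some earlier request returned it. If that request was the caller's or Eve's, the token is known. Otherwise the other player holds it. Since Case 4 does not occur, Eve has tried it, and so it is public. Thus $\mathsf{Ver}$ is answered correctly.

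The answers to $\mathsf{Gen}$ are correct by definition. Those to $\mathsf{Next}$ are correct because its checks are. Those to $\mathsf{Open}$ are correct by the same reasoning and Lemma 6.2.

By induction on the steps, the real execution with the same coins and tables has the same transcript and keys. Eve's actions depend only on the transcript and the oracle. She can therefore run on the real transcript, one step at a time, and she produces the same list.

Finally, if $K_1=K_2$, then the last target is held by $P_2$. Since Case 4 does not occur, Eve has tried it, so it is on her list. The total probability of failure is $O(T^{-4})=O(k^{-4})$. ∎

**Proof of Theorem 2.1.** Fix a protocol, clocked to run in polynomial time with every oracle. By Theorem 6.1 and Markov's inequality, the oracles for which Eve fails with probability above $k^{-2}$ at parameter $k$ have measure $O(k^{-2})$. By the Borel–Cantelli lemma, almost every oracle has only finitely many such $k$. There are countably many protocols, so almost every oracle has this property for all of them.

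Choose such an oracle that also satisfies Theorem 5.2. Part 1 follows from Lemma 3.2. For part 2, let Eve output a random entry of her list, which has at most $N$ entries. At every large $k$ with $\Pr[K_1=K_2]\ge1/2$, she finds $K_1$ with probability $\Omega(1/N)$. This is not negligible on any infinite set. ∎

By Proposition 4.2, it follows that the protocol of Section 5.2 has no threat at any round.

## 7 A General Theorem

A finite *randomized* function with common output gives both players the value $z$ with probability $p(z\mid x,y)$. We assume that these probabilities are rational. Security means that the view of each player, jointly with the output, can be simulated from his input and an ideal output $z$.

Kilian [Kil00] showed that such a function is complete for semi-honest players if and only if, for some $z$, the matrix $p(z\mid\cdot,\cdot)$ has a $2\times2$ submatrix with at least three positive entries and nonzero determinant.

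**Theorem 7.1.** *Relative to the oracle of Theorem 2.1, every such function that is not complete has a secure protocol with at most $r(k)$ messages for all large $k$.*

**Proof.** We reduce the function to a single evaluation of a tiling, using only local randomness.

**Step 1: Factoring the probabilities.** No $2\times2$ submatrix of $p(z\mid\cdot,\cdot)$ has exactly three positive entries. Its support is therefore a union of rectangles with disjoint row sets and disjoint column sets. On each of them all $2\times2$ minors vanish, so the matrix has rank one there.

Each player can identify the rectangle from $z$ and his own input, so we may regard it as part of $z$. Then

$$p(z\mid x,y)=c_z\,u_z(x)\,v_z(y),$$

where $c_z>0$ is rational, and $u_z,v_z$ are nonzero rational vectors with entries in $[0,1]$. Let $Q$ be a common denominator of these entries.

**Step 2: A uniform cover.** Put $\hat X=X\times[Q]$ and $\hat Y=Y\times[Q]$. A *$z$-rectangle* is a set $I\times J\subseteq\hat X\times\hat Y$ in which $I$ has exactly $Qu_z(x)$ elements above each $x$, and $J$ has exactly $Qv_z(y)$ elements above each $y$. A point above $(x,y)$ lies in a fraction $u_z(x)v_z(y)$ of the $z$-rectangles.

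For a suitable integer $m$, form a list with $mc_z$ entries marked $z$, divided equally among the $z$-rectangles. Each point $(\xi,\zeta)$ above $(x,y)$ lies in exactly $m\,p(z\mid x,y)$ entries marked $z$. Hence it lies in exactly $m$ entries overall. Number these entries by a bijection $\nu_{\xi,\zeta}$ onto $\mathbb Z_m$.

**Step 3: From a cover to a tiling.** $P_1$ chooses a uniform $\xi$ above $x$ and a uniform vector $a\in\mathbb Z_m^{\hat Y}$. Likewise, $P_2$ chooses $\zeta$ above $y$ and $b\in\mathbb Z_m^{\hat X}$.

Define $g((\xi,a),(\zeta,b))=(\Lambda,\Phi)$ as follows. The entry $\Lambda$, with rectangle $I\times J$, is the one that satisfies

$$\nu_{\xi,\zeta}(\Lambda)=a_\zeta+b_\xi .$$

The matrix $\Phi\in\mathbb Z_m^{I\times J}$ is the unique one of the form $\Phi_{ij}=\rho_i+\kappa_j$ such that

$$\Phi_{\xi j}=a_j\quad(j\in J),\qquad\Phi_{i\zeta}=\nu_{i,\zeta}(\Lambda)-b_i\quad(i\in I).\tag{8}$$

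It exists because the prescribed row and column agree at $(\xi,\zeta)$. It is unique because $\Phi_{ij}=\Phi_{i\zeta}+\Phi_{\xi j}-\Phi_{\xi\zeta}$.

The output equals $(\Lambda,\Phi)$ exactly when $\xi\in I$, $\zeta\in J$, and (8) holds. Indeed, (8) itself forces $a_\zeta+b_\xi=\nu_{\xi,\zeta}(\Lambda)$. Each of these conditions involves only one player's input, so $g$ is a tiling.

The players evaluate $g$ with the protocol of Section 5.2, and output the mark $z$ of $\Lambda$. Since $a_\zeta+b_\xi$ is uniform, $z$ has distribution $p(\cdot\mid x,y)$.

**Step 4: Simulation.** For a tile $(\Lambda,\Phi)$ marked $z$, the random input of $P_2$ is one of its columns with probability $v_z(y)\,m^{-|I|}$. This depends on $y$ only through a factor common to all tiles marked $z$. Conditioned on $z$, the joint distribution of $(\xi,a)$ and the tile is therefore independent of $y$.

The simulator for $P_1$ samples from this distribution, picks any column of the tile, and runs the protocol for $g$. By Theorem 5.2, the result is indistinguishable from the real view. The case of $P_2$ is symmetric, with the factor $u_z(x)\,m^{-|J|}$. All of the local sampling is from fixed finite distributions, and can be done with exponentially small error. ∎
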